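\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Free actions on products of projective bundles]{Free actions on products of spheres and complex projective spaces, Dold manifolds, and Milnor manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove a conjecture of Dey by showing that $(\bbZ/2)^3$ acts freely on $S^7\times \bbC P^3$. More generally, the largest $r$ for which $(\bbZ/2)^r$ acts freely, and trivially on mod-$2$ cohomology, on some product of $k$ spheres and $l$ complex projective spaces lies between $k+\lfloor kl/2\rfloor$ and $k+l+kl$. We also answer Dey's question on products of Dold manifolds in the negative and give a sharp bound in its place. Finally, we determine the largest rank of such an action on every product of real Milnor manifolds and on every product of complex Milnor manifolds.
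\end{abstract}

\maketitle

\section{Introduction}

A basic question about a space $X$ is how large an elementary abelian $2$-group $G=(\bbZ/2)^r$ can act freely on it. For a product of $k$ spheres the answer is $r=k$. Carlsson \cite{Carlsson} proved this for homologically trivial actions when the spheres have equal dimensions, and VandeBogert \cite{VdB} recently proved it in general. For $X\simeq\prod \bbR P^{n_i}$ with trivial action on mod-$2$ cohomology, Yal\c c\i n \cite{Yalcin} proved the bound $r\leq \sum\mu(n_i)$ conjectured by Cusick \cite{Cusick}. Here
\[
\mu(n)=\begin{cases}0&\text{if $n$ is even},\\ 1&\text{if } n\equiv 1\pmod 4,\\ 2&\text{if } n\equiv 3\pmod 4.\end{cases}
\]

Singh \cite{Singh} and Dey \cite{Dey} took up the same question for the Milnor and Dold manifolds. These are twisted products of projective spaces that provide generators for the unoriented cobordism ring. Let $\varepsilon(n)\in\{0,1\}$ denote the parity of $n$. We call an action \emph{cohomologically trivial} if it induces the trivial action on mod-$2$ cohomology. For the universal covers of products of Dold manifolds, Dey proposed the following, and proved it when all $m_i$ are even.

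\begin{conjecture}[Dey {\cite[Section 4]{Dey}}]\label{conj:Dey}
If $(\bbZ/2)^r$ acts freely and cohomologically trivially on a finite-dimensional CW-complex $X\simeq\prod_{i=1}^k S^{m_i}\times\bbC P^{n_i}$, where all $m_i>0$, then $r\leq k+\varepsilon(n_1)+\dots+\varepsilon(n_k)$.
\end{conjecture}

We show that the conjecture fails already for $k=1$, and that the correct bound is quadratic in $k$.

\begin{theorem}\label{thm:Main}
Let $k,l\geq1$.
\begin{enumerate}
\item[(a)] The group $(\bbZ/2)^3$ acts freely, smoothly and cohomologically trivially on $S^7\times\bbC P^3$.
\item[(b)] For $r=k+\lfloor kl/2\rfloor$, the group $(\bbZ/2)^r$ acts freely, smoothly and cohomologically trivially on some product of $k$ spheres and $l$ complex projective spaces.
\item[(c)] Let $G=(\bbZ/2)^r$ and let $X$ be a finite-dimensional free $G$-CW-complex homotopy equivalent to $\prod_{i=1}^kS^{m_i}\times\prod_{j=1}^l\bbC P^{n_j}$, where all $m_i,n_j\geq 1$. If the action is cohomologically trivial, then $r\leq k+l+kl$.
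\end{enumerate}
\end{theorem}

The Dold manifold $P(m,n)$ is the quotient of $S^m\times\bbC P^n$ by the involution $\tau(x,z)=(-x,\bar z)$. Dey \cite[Section 4]{Dey} asked whether the largest rank of a free action on $\prod P(m_i,n_i)$ equals $\sum(\mu(m_i)+\varepsilon(n_i))$. For cohomologically trivial actions she proved this when all $m_i$ are even. The journal version of her paper also gives bounds when all $n_i$ are even. We prove a bound in which Cusick's function is applied to the other dimension.

\begin{theorem}\label{thm:Dold}
Let $G=(\bbZ/2)^r$ and let $X$ be a finite-dimensional free $G$-CW-complex with cohomologically trivial action. Suppose that $H^*(X;\bbF_2)$ is isomorphic, as an algebra over the Steenrod algebra, to the cohomology of $\prod_{i=1}^kP(m_i,n_i)$, where $m_i\geq2$ and $n_i\geq 1$. Then
\[
r\leq \mu(n_1)+\dots+\mu(n_k).
\]
If $2^{n_i}$ divides $m_i+1$ for every $i$ with $n_i\equiv3\pmod 4$, then equality is attained by a smooth action on $\prod P(m_i,n_i)$.
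\end{theorem}

On a single $P(m,n)$ with $m\geq3$, every action is cohomologically trivial (Remark \ref{rem:Dold}). Thus the largest rank of a free action is $0$ for $P(3,2)$ and $2$ for $P(7,3)$, where Dey's formula gives $2$ and $3$.

For $1\leq m\leq n$, the real Milnor manifold $\bbR H(m,n)\subset\bbR P^m\times\bbR P^n$ consists of the pairs of orthogonal lines. The complex Milnor manifold $\bbC H(m,n)$ is defined in the same way. For products of these manifolds, Singh \cite{Singh} proved $r\leq 2\sum(\varepsilon(m_i)+\varepsilon(n_i))$ in the real case and $r\leq3\sum(\varepsilon(m_i)+\varepsilon(n_i))$ in the complex case. He removed the factors $2$ and $3$ when no $m_i$ or $n_i$ is congruent to $3$ modulo $4$. Dey and Singh \cite{DeySingh} showed that for $1<m<n$ and $n\not\equiv2\pmod4$, a single Milnor manifold has a free involution if and only if $m$ and $n$ are odd. We find the exact bounds.

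\begin{theorem}\label{thm:Milnor}
Let $G=(\bbZ/2)^r$ and let $X$ be a finite-dimensional free $G$-CW-complex with cohomologically trivial action. Let $1\leq m_i\leq n_i$ for all $i$.
\begin{enumerate}
\item[(a)] If $X$ has the mod-$2$ cohomology ring of $\prod\bbR H(m_i,n_i)$, then
\[
r\leq\sum_i\min\{\mu(m_i),\mu(n_i)\}.
\]
\item[(b)] If $X$ has the mod-$2$ cohomology ring of $\prod\bbC H(m_i,n_i)$, then $r\leq\sum_i\varepsilon(m_i)\varepsilon(n_i)$.
\end{enumerate}
For all $m_i$ and $n_i$, both bounds are attained by smooth actions on the products themselves.
\end{theorem}

To construct the actions, we start with projective representations whose stabilizers are small, and remove the stabilizers using equivariant sphere bundles that are trivial as bundles. This method is due to \"Unl\"u and Yal\c c\i n \cite{UY}. We need control over the dimensions, so we give a direct proof of the case we use. The representations for Theorem \ref{thm:Main}(b) come from a counting argument of Ol'shanskii \cite{Ol}, which Adem and Yal\c c\i n \cite{AY} applied to free actions.

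The upper bounds come from the Serre spectral sequence with $\bbF_2$- and integral coefficients. As in \cite{Cusick} and \cite{Yalcin}, the main point is to control $Sq^1$ of the quadratic k-invariants. For real Milnor manifolds we use Yal\c c\i n's reduction to irreducible k-invariants \cite[Section 5]{Yalcin}, followed by a new calculation with $Sq^1$ and $Sq^2$ over the $1$-skeleton of $BG$. Theorem \ref{thm:Main}(c) also uses VandeBogert's theorem.

Section \ref{sect:Serre} contains the preliminaries and Section \ref{sect:Actions} the constructions. The three upper bounds are proved in Sections \ref{sect:Spheres}, \ref{sect:Dold} and \ref{sect:Milnor}.

\section{The Serre spectral sequence for the Borel construction}\label{sect:Serre}

Cohomology has coefficients in $\bbF_2$ unless stated otherwise. Let $G=(\bbZ/2)^r$ act cohomologically trivially on a connected $G$-CW-complex $X$, and let $Y=EG\times_GX$. Give $B=BG=(\bbR P^\infty)^r$ the product cell structure. Let $B_p$ be its $p$-skeleton and let $Y_p\subset Y$ be the preimage of $B_p$, so that $Y_0=X$. The first page of the Serre spectral sequence is
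\[
H^*(Y_p,Y_{p-1})=H^p(G)\otimes H^*(X).
\]
The cellular cochain complex of $B$ has zero differential. Hence $d_1=0$, and this is also the second page. Steenrod operations act on $H^*(Y_p,Y_{p-1})$ through the second factor. Classes in $H^*(Y_p)$ multiply it through their restrictions to $X$.

The restriction map $H^*(Y_1)\to H^*(X)$ is onto, with kernel $H^1(G)\otimes H^*(X)$. If $\tilde z\in H^*(Y_1)$ lifts $z\in H^*(X)$, then $d_2z$ is the coboundary of $\tilde z$ in $H^*(Y_2,Y_1)$. In particular,
\begin{equation}\label{eqn:Sq}
d_2(Sq^1z)=(1\otimes Sq^1)(d_2z).
\end{equation}

\begin{lemma}\label{lem:Free}
Suppose that $X$ is free and finite-dimensional, and let $C\leq G$ have order $2$. Then in the spectral sequence for the $C$-action, a set of algebra generators of $H^*(X)$ cannot consist of permanent cycles.
\end{lemma}

\begin{proof}
Otherwise the spectral sequence collapses and $H^*(C)$ injects into $H^*(X/C)$. This is impossible since $X/C$ is finite-dimensional.
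\end{proof}

The next lemma refines the calculation in \cite[Proposition B]{Cusick}.

\begin{lemma}\label{lem:Theta}
Let $z\in H^q(X)$ satisfy $d_2z=\omega\otimes v$. Assume either that $q=1$ and $v=1$, or that $q=2$ and $v\in H^1(X)$ has $d_2v=0$. Suppose that $z^{N+1}=0$ with $N\equiv1\pmod4$. Choose a lift $\tilde z\in H^q(Y_1)$ and put $\theta=\tilde z^{N+1}\in H^1(G)\otimes H^*(X)$. Then
\[
d_2\theta=Sq^1\omega\otimes v^2z^{N-1}.
\]
If $q=1$, then also $(1\otimes Sq^1)\theta=0$ and $(1\otimes Sq^2)\theta=z^2\theta$.
\end{lemma}

\begin{proof}
The class $v$ extends to a class $\bar v\in H^*(Y)$. Let $\delta:H^*(Y_1)\to H^{*+1}(Y_3,Y_1)$ be the coboundary, and regard $\omega$ as a class in $H^2(B_3,B_1)$. Then $\delta\tilde z=\omega\bar v+\kappa$, where $\kappa=0$ if $q=1$ and $\kappa$ comes from $H^3(B_3,B_2)$ if $q=2$. Since $B_3$ is $3$-dimensional, the Cartan formula gives
\[
\delta(\tilde z^2)=Sq^q(\omega\bar v+\kappa)=(Sq^1\omega)\,\bar v^2.
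\]
This is the image of $Sq^1\omega\otimes v^2$ under $H^*(Y_3,Y_2)\to H^*(Y_3,Y_1)$, a map that is injective because $d_1=0$. Hence $\tilde z^2$ extends to a class $y\in H^*(Y_2)$, and $\delta'y=Sq^1\omega\otimes v^2$, where $\delta':H^*(Y_2)\to H^{*+1}(Y_3,Y_2)$ is the coboundary.

The map $\delta'$ is a derivation. Indeed, over the attaching sphere of a $3$-cell the fibration pulls back to $S^2\times X$, and $\delta'$ takes the coefficient of the generator of $H^2(S^2)$. The class $y^{(N+1)/2}$ extends $\theta$, and $(N+1)/2$ is odd. Therefore
\[
d_2\theta=\delta'(y^{(N+1)/2})=Sq^1\omega\otimes v^2z^{N-1}.
\]
For $q=1$, the last statement follows from $Sq(\tilde z^{N+1})=(1+\tilde z)^{N+1}\tilde z^{N+1}$.
\end{proof}

We regard elements of $H^2(G)$ as quadratic forms on $G$. A form vanishes at $g\neq1$ exactly when its restriction to $\langle g\rangle$ is zero. Parts (b) and (d) of the following lemma are taken from \cite[Sections 5 and 6]{Yalcin}.

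\begin{lemma}\label{lem:Forms}
Let $A\subset H^2(G)$ be a subspace.
\begin{enumerate}
\item[(a)] If the forms in $A$ have no nontrivial common zero, then $r\leq2\dim A$.
\item[(b)] If $\omega\in H^2(G)$ and $Sq^1\omega=\ell\omega$ with $\ell\in H^1(G)$, then $\omega$ is a product of two linear forms.
\item[(c)] If $Sq^1A\subset H^1(G)\cdot A$, then $A$ restricts to zero on a subgroup of codimension at most $\dim A$.
\item[(d)] If the multiplication $H^1(G)\otimes A\to H^3(G)$ is not injective, then there is a subgroup $K$ of some codimension $c\geq1$ with $\dim A|_K\leq\dim A-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Chevalley--Warning theorem.

(b) A quadratic form killed by $Sq^1$ is a square, which settles the case $\ell=0$. If $\ell\neq0$, then $\omega$ is a square on $\ker\ell$, so $\omega=u^2+\ell\eta$ with $u,\eta\in H^1(G)$. Hence $\ell\omega=Sq^1\omega=\ell\eta(\ell+\eta)$, and $\omega=\eta(\ell+\eta)$.

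(c) The ideal generated by $A$ is closed under the Steenrod operations. By a theorem of Serre \cite{Serre}, the zero set over $\overline{\bbF}_2$ of such a homogeneous ideal is a union of linear subspaces defined over $\bbF_2$. By Krull's theorem its codimension is at most $\dim A$.

(d) Write a nonzero element of the kernel as $\sum_{j=1}^c\ell_j\otimes q_j$, with the $\ell_j$ linearly independent and the $q_j$ linearly independent. The $\ell_j$ form a regular sequence, so every $q_j$ lies in $(\ell_1,\dots,\ell_c)$. Take $K=\bigcap\ker\ell_j$.
\end{proof}

Finally, suppose that $G$ acts on a lattice $M$ over $\bbZ$ or over the $2$-adic integers $\widehat\bbZ_2$, and acts trivially on $M/2M$. Then the projections $(1\pm g)/2$ preserve $M$. Hence $M$ has a basis of common eigenvectors, on each of which $G$ acts through a sign character.

\section{Constructions of free actions}\label{sect:Actions}

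The following is a quantitative form of a special case of the construction in \cite{UY}.

\begin{lemma}\label{lem:Bundle}
Let $G=(\bbZ/2)^r$ and $1\leq s\leq r$. Let $Z$ be a finite $G$-CW-complex whose stabilizers have rank at most $s$, and suppose that $\dim Z^H\leq e$ for every subgroup $H$ of rank $s$. Let $N>\dim Z$ be divisible by $2^{e+r-s}$. Then there is a real $G$-vector bundle $\xi$ over $Z$ of rank $(2^s-1)N$ such that $\xi$ is trivial as a vector bundle and all stabilizers on its sphere bundle $S(\xi)$ have rank at most $s-1$.
\end{lemma}

\begin{proof}
First note that $2^e\lambda$ is trivial for every real line bundle $\lambda$ over a complex of dimension at most $e$. It suffices to check this for the tautological bundle over $\bbR P^e$. There a trivialization is given by multiplication in the $2^e$-dimensional Clifford algebra of a negative definite form, in which every nonzero element of $\bbR\oplus\bbR^e$ is invertible.

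Let $W$ be the sum of $2^{s-r}N$ copies of the regular representation of $G$. Then $\dim W^H=2^{s-\rk H}N$ for every subgroup $H$. We construct a $G$-map from $Z$ to the Stiefel manifold $V_N(W)$ of orthonormal $N$-frames in $W$.

The sets $Z^H$ with $\rk H=s$ are pairwise disjoint, and $G/H$ acts freely on $Z^H$. The representation $W^H$ has dimension $N$ and is a sum of characters with multiplicities divisible by $2^e$. So the associated bundle over $Z^H/G$ is trivial. An orthonormal framing of it is a $G$-map $Z^H\to V_N(W^H)$.

Every remaining cell has a stabilizer $H$ of rank less than $s$. For such $H$ we have $\dim W^H\geq2N$, so $V_N(W)^H=V_N(W^H)$ is $(N-1)$-connected. Since $N>\dim Z$, the map extends over $Z$.

Let $\xi_x\subset W$ be the orthogonal complement of the frame assigned to $x$. The bundle $\xi$ is stably trivial and its rank exceeds $\dim Z$, so it is trivial. If $\rk H=s$ and $x\in Z^H$, then the frame spans $W^H$, and hence $\xi_x^H=0$.
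\end{proof}

A closed smooth $G$-manifold is a finite $G$-CW-complex. Over it, equivariant vector bundles and isomorphisms between them can be taken to be smooth.

\begin{proposition}\label{pro:Example}
Let $n\equiv3\pmod4$ and let $2^n$ divide $m+1$. There is a free smooth action of $(\bbZ/2)^2\times\langle\tau\rangle$ on $S^m\times\bbC P^n$ in which $\tau(x,z)=(-x,\bar z)$. Consequently $(\bbZ/2)^2$ acts freely and smoothly on $P(m,n)$.
\end{proposition}

\begin{proof}
Identify $\bbR^{n+1}$ with a quaternionic vector space. The quaternion group $Q_8$ then acts on $\bbC^{n+1}$ by real matrices. This gives an action of $G=Q_8/\{\pm1\}\cong(\bbZ/2)^2$ on $M=\bbC P^n$ that commutes with complex conjugation $\tau$.

Each $g\neq1$ in $G$ is represented by a real matrix with square $-1$. So $M^g$ consists of two copies of $\bbC P^{(n-1)/2}$. Also, $g\tau$ is represented by an antilinear map with square $-1$, so it has no fixed points on $M$. Matrices representing distinct nontrivial elements anticommute, so $M^G=\emptyset$. It follows that the stabilizers of the $G$-action on $Z=M/\tau$ have rank at most one, and that $Z^g=M^g/\tau$ has dimension $n-1$.

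Apply Lemma \ref{lem:Bundle} with $r=2$, $s=1$, $e=n-1$ and $N=m+1\geq2^n>2n$. We obtain a $G$-vector bundle $\xi$ over $Z$ of rank $m+1$ that is trivial as a bundle, and on whose sphere bundle $G$ acts freely. Pull $\xi$ back to $M$, and tensor it with the sign character of $G\times\langle\tau\rangle$ with kernel $G$. Call the result $\zeta$.

Since $\xi$ is trivial, $S(\zeta)$ is $\tau$-equivariantly diffeomorphic to $S^m\times M$ with $\tau(x,z)=(-x,\bar z)$. In particular $\tau$ acts freely. The group $G$ acts freely because $S(\zeta)$ maps $G$-equivariantly to $S(\xi)$. The elements $g\tau$ with $g\neq1$ already act freely on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(a) and (b)]
For (a), take $n=3$ and $m=7$ in Proposition \ref{pro:Example}. The action is cohomologically trivial because each $H^i(S^7\times\bbC P^3)$ has dimension at most one.

For (b), let $G=(\bbZ/2)^r$ with $r=k+\lfloor kl/2\rfloor$. Following Ol'shanskii \cite{Ol}, choose alternating forms $B_1,\dots,B_l$ on $G$ independently and uniformly at random. A given subgroup of rank $k+1$ is isotropic for all of them with probability $2^{-lk(k+1)/2}$. There are fewer than $4\cdot2^{(k+1)(r-k-1)}$ such subgroups, and
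\[
2+(k+1)(r-k-1)\leq 2+(k+1)(kl/2-1)\leq lk(k+1)/2.
\]
So we can choose the forms such that every common isotropic subgroup has rank at most $k$.

Choose bilinear forms $\beta_j$ with $B_j(g,h)=\beta_j(g,h)+\beta_j(h,g)$. On the complex vector space with basis $\{e_h\}_{h\in G}$, define operators
\[
T_g^{(j)}e_h=(-1)^{\beta_j(g,h)}e_{gh}.
\]
They form a projective representation of $G$, and $T_g^{(j)}T_h^{(j)}=(-1)^{B_j(g,h)}T_h^{(j)}T_g^{(j)}$. A subgroup that fixes a line is therefore isotropic for $B_j$. Thus $G$ acts on $M_0=(\bbC P^{2^r-1})^l$ with stabilizers of rank at most $k$, and this action is cohomologically trivial.

Apply Lemma \ref{lem:Bundle} with $s=k,k-1,\dots,1$ in turn. We get smooth $G$-manifolds $M_i=M_{i-1}\times S^{m_i}$ for $1\leq i\leq k$, with equivariant projections to $M_{i-1}$, such that $G$ acts freely on $M_k$. We may take $m_i>\dim M_{i-1}$. Then $H^*(M_i)$ is generated by $H^*(M_{i-1})$ and the one-dimensional space $H^{m_i}(M_i)$. So all of these actions are cohomologically trivial.
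\end{proof}

\section{Products of spheres and complex projective spaces}\label{sect:Spheres}

We use the following theorem, which contains Carlsson's conjecture at the prime $2$.

\begin{theorem}[VandeBogert \cite{VdB}]\label{thm:VdB}
Let $E=(\bbZ/2)^d$. If a bounded complex of finitely generated projective $\bbF_2E$-modules has nonzero homology, then the total dimension of its homology is at least $2^d$.
\end{theorem}

This applies to any nonempty finite-dimensional free $E$-CW-complex with finite-dimensional mod-$2$ homology, because its cellular chain complex is homotopy equivalent to a complex as in the theorem.

\begin{proof}[Proof of Theorem \ref{thm:Main}(c)]
Assume first that $X$ is simply connected. In this case we also allow $k=0$. Write $F=\prod\bbC P^{n_j}$. The lattice $H^2(X;\bbZ)$ has a basis of eigenvectors for $G$, and it maps onto $H^2(F;\bbF_2)$. So there are eigenvectors $u_1,\dots,u_l$ that restrict to a basis of $H^2(F;\bbF_2)$. They are all fixed by a subgroup $G'$ of rank at least $r-l$.

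In the integral spectral sequence for the $G'$-action, the only obstruction to the survival of $u_j$ is
\[
d_3u_j\in H^3(G';\bbZ)\cong\operatorname{Hom}(\Lambda^2G',\mathbb Q/\bbZ).
\]
This isomorphism is natural in $G'$, so the obstructions are $l$ alternating $\bbF_2$-valued forms on $G'$. Let $E\leq G'$ be a maximal common isotropic subgroup. By maximality, $E$ is the intersection of its $l$ orthogonal complements. Hence $\rk E\geq\rk G'-l\rk E$, and so
\[
r\leq l+(l+1)\rk E.
\]
It remains to show that $\rk E\leq k$.

The classes $u_j$ extend to $H^2(X/E;\bbZ)$ and define a principal $T^l$-bundle over $X/E$. Let $\widetilde X$ be its pullback to $X$. Then $E\times(\bbZ/2)^l$ acts freely on $\widetilde X$. The orbit space is a torus bundle over $X/E$, so it has the homotopy type of a finite-dimensional complex.

Up to homotopy, $\widetilde X$ fibers over $\prod S^{m_i}$. The fiber is the torus bundle over $F$ with Chern classes $u_j|_F$. These classes span a sublattice of odd index in $H^2(F;\bbZ)$. So the fiber is the quotient of $\prod S^{2n_j+1}$ by a subgroup of $T^l$ of odd order. Therefore $\dim H^*(\widetilde X)\leq2^{k+l}$. Theorem \ref{thm:VdB} gives $\rk E+l\leq k+l$, as required.

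Now suppose that exactly $t$ of the spheres are circles. A subgroup $G_1$ of codimension at most $t$ acts trivially on $H^1(X;\bbZ)\cong\bbZ^t$. The obstructions to the survival of a basis of this lattice lie in $H^2(G_1;\bbZ)\cong\operatorname{Hom}(G_1,\bbZ/2)$. So they vanish on a subgroup $G_2\leq G_1$ of codimension at most $t$.

The extended classes define a retraction $\pi_1(X/G_2)\to\pi_1(X)=\bbZ^t$. Its kernel is isomorphic to $G_2$ and acts freely on the universal cover $X'$ of $X$. This action is cohomologically trivial because $H^*(X)\to H^*(X')$ is onto. The complex $X'$ is homotopy equivalent to the product of the other factors, so the first case gives
\[
r\leq2t+l+(l+1)(k-t)\leq l+(l+1)k.\qedhere
\]
\end{proof}

\section{Products of Dold manifolds}\label{sect:Dold}

By Dold \cite{Dold},
\[
H^*(P(m,n))=\bbF_2[c,e]/(c^{m+1},e^{n+1}),\qquad |c|=1,\quad |e|=2,\quad Sq^1e=ce.
\]
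The classes $c$ and $e$ are the Stiefel--Whitney classes of the real plane bundle obtained from the tautological line bundle over $\bbC P^n$. For $X$ as in Theorem \ref{thm:Dold}, let $c_i,e_i$ be the generators belonging to the $i$-th factor.

\begin{lemma}\label{lem:Dold}
There are classes $\omega_i\in H^2(G)$ with $d_2c_i=0$ and $d_2e_i=\omega_i\otimes c_i$. They have the following properties.
\begin{enumerate}
\item[(a)] If $n_i$ is even, then $\omega_i=0$.
\item[(b)] If $n_i\equiv1\pmod4$, then $\omega_i$ is a product of two linear forms.
\item[(c)] The forms $\omega_1,\dots,\omega_k$ have no nontrivial common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d_2c_i=\alpha_i\otimes1$ and $d_2e_i=\sum_j\omega_{ij}\otimes c_j$. Applying \eqref{eqn:Sq} to $e_i$ gives
\[
\alpha_i\otimes e_i+\sum_j\omega_{ij}\otimes c_ic_j=\sum_j\omega_{ij}\otimes c_j^2.
\]
Hence $\alpha_i=0$, and $\omega_{ij}=0$ for $j\neq i$. Put $\omega_i=\omega_{ii}$.

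(a) We have $0=d_2(e_i^{n_i+1})=\omega_i\otimes c_ie_i^{n_i}$.

(b) Lemma \ref{lem:Theta} gives a class $\theta\in H^1(G)\otimes H^*(X)$ with
\[
d_2\theta=Sq^1\omega_i\otimes c_i^2e_i^{n_i-1}.
\]
The monomial $c_i^2e_i^{n_i-1}$ is nonzero because $m_i\geq2$. Since $d_2=\sum_j\omega_jc_j\,\partial/\partial e_j$, the only term of $\theta$ that contributes to this monomial is the term $\ell\otimes c_ie_i^{n_i}$. Thus $Sq^1\omega_i=\ell\omega_i$, and Lemma \ref{lem:Forms}(b) applies.

(c) Suppose that all $\omega_i$ restrict to zero on a subgroup $C$ of order $2$. In the spectral sequence for $C$ we then have $d_2=0$. So $c_i$ is a permanent cycle and $e_i$ is transgressive. It follows that $Sq^1e_i=c_ie_i$ is transgressive too, which gives
\[
0=d_3(c_ie_i)=c_i\,d_3(e_i)
\]
in $E_3=E_2$. Hence $d_3e_i=0$ for all $i$, contradicting Lemma \ref{lem:Free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dold}]
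Let $k_1$ and $k_3$ be the numbers of indices with $n_i\equiv1$ and $n_i\equiv3\pmod4$, respectively. By Lemma \ref{lem:Dold}(a) and (b), there is a subgroup $K$ of codimension at most $k_1$ on which all $\omega_i$ with $n_i\not\equiv3\pmod4$ vanish. The other $k_3$ forms have no nontrivial common zero on $K$. Lemma \ref{lem:Forms}(a) gives $r-k_1\leq2k_3$, which is the stated bound.

For odd $n$, let $J$ be a real $(n+1)\times(n+1)$ matrix with $J^2=-1$. Then $[x,z]\mapsto[x,J\bar z]$ is a free involution of $P(m,n)$. It lifts to the plane bundle above, so it is cohomologically trivial. For $n\equiv3\pmod4$ and $2^n\mid m+1$, Proposition \ref{pro:Example} gives a free action of rank $2$. It is cohomologically trivial by the remark below. Products of these actions attain the bound.
\end{proof}

\begin{remark}\label{rem:Dold}
For $m\geq3$, every homeomorphism of $P(m,n)$ acts trivially on cohomology. It fixes $c$, and it cannot send $e$ to $e+c^2$, since $Sq^1(e+c^2)=ce\neq c(e+c^2)$. So for these manifolds Theorem \ref{thm:Dold} applies to all free cellular or smooth actions.

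For odd $m$, the map $[x,z]\mapsto[Jx,z]$ is listed as a free involution in \cite[Section 3]{Dey}. Its square is $[x,z]\mapsto[x,\bar z]$, so it has order $4$ and does not conflict with the theorem.
\end{remark}

\section{Products of Milnor manifolds}\label{sect:Milnor}

We have
\[
H^*(\bbR H(m,n))=\bbF_2[a,b]/(a^{m+1},\rho),\qquad\rho=\sum_{j=0}^na^jb^{n-j},
\]
where $|a|=|b|=1$. The same presentation holds for $\bbC H(m,n)$ with $|a|=|b|=2$ (see \cite[Section 2]{Singh}). The monomials $a^ib^j$ with $i\leq m$ and $j<n$ form a basis. Also $b^n\neq0$, and $b^{n+1}=0$ because $(a+b)\rho=a^{n+1}+b^{n+1}$.

The product $\bbR H(1,1)\times\bbR P^2$ has the cohomology ring of $\bbR H(1,3)$, and likewise in the complex case. After multiplying $X$ by projective planes with trivial action, we may therefore assume that all $n_i\geq2$.

Let $X$ be as in Theorem \ref{thm:Milnor}(a), with generators $a_i,b_i$ and relations $a_i^{m_i+1},\rho_i$. Write $d_2a_i=\alpha_i$ and $d_2b_i=\beta_i$. Apply $d_2$ to $a_i^{m_i+1}=0$ and $b_i^{n_i+1}=0$, and take the coefficient of $b_i^{n_i-1}$ in $d_2\rho_i=0$. This gives
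\[
(m_i+1)\alpha_i=0,\qquad(n_i+1)\beta_i=0,\qquad\alpha_i+n_i\beta_i=0.
\]
Hence $\alpha_i=\beta_i$, and this class is zero unless $m_i$ and $n_i$ are both odd.

\begin{definition}
An index $i$ is \emph{of type $2$} if $m_i\equiv n_i\equiv3\pmod4$. It is \emph{of type $1$} if $m_i$ and $n_i$ are odd and it is not of type $2$. Let $A_1,A_2\subset H^2(G)$ be the spans of the classes $\alpha_i$ of type $1$ and of type $2$, and let $A=A_1+A_2$. As in \cite{Yalcin}, we call $A$ \emph{irreducible} if there is no subgroup $K$ of codimension $c\geq1$ with $\dim A|_K\leq\dim A-c$.
\end{definition}

For $i$ of type $1$ or $2$, there is a derivation $\partial_i$ of $H^*(X)$ that sends $a_i$ and $b_i$ to $1$ and kills the other generators. We have $d_2=\sum\alpha_i\otimes\partial_i$. For a linear functional $\varphi\in A^*$, put $\partial_\varphi=\sum\varphi(\alpha_i)\partial_i$.

\begin{proposition}\label{pro:Closed}
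If $A$ is irreducible, then $Sq^1A_1\subset H^1(G)\cdot A_1$.
\end{proposition}

\begin{proof}
Let $i$ be of type $1$. If $m_i\equiv1\pmod4$, put $x=a_i$ and $N=m_i$. Otherwise put $x=b_i$ and $N=n_i$. In both cases $N\equiv1\pmod4$, $x^{N+1}=0$ and $x^{N-1}\neq0$. Let $\theta\in H^1(G)\otimes H^N(X)$ be the class given by Lemma \ref{lem:Theta}. Then
\begin{equation}\label{eqn:Theta}
\sum_j\alpha_j\,\partial_j\theta=Sq^1\alpha_i\otimes x^{N-1}.
\end{equation}
In particular $Sq^1\alpha_i\in H^1(G)\cdot A$. By Lemma \ref{lem:Forms}(d), the multiplication $H^1(G)\otimes A\to H^3(G)$ is injective. So $Sq^1$ lifts uniquely to a linear map $L:A_1\to H^1(G)\otimes A$, and \eqref{eqn:Theta} can be read in $H^1(G)\otimes A\otimes H^*(X)$.

For $g\in G$, let $\theta_g\in H^N(X)$ be obtained by evaluating the first factor of $\theta$ at $g$. For every $\varphi\in A^*$ we then have
\begin{equation}\label{eqn:Three}
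\partial_\varphi\theta_g=\langle L\alpha_i,g\otimes\varphi\rangle\,x^{N-1},\qquad Sq^1\theta_g=0,\qquad Sq^2\theta_g=x^2\theta_g.
\end{equation}

Suppose that $L(A_1)\not\subset H^1(G)\otimes A_1$. Then there are $g\in G$ and $\varphi\in A^*$ such that $\varphi|_{A_1}=0$ and the functional $u\mapsto\langle Lu,g\otimes\varphi\rangle$ on $A_1$ is nonzero. Extend this functional to $\psi\in A^*$. Write $\varphi_j=\varphi(\alpha_j)$ and $\psi_j=\psi(\alpha_j)$. Note that $\varphi_j=0$ unless $j$ is of type $2$.

Choose $i$ of type $1$ with $\psi_i=1$, and choose it with $m_i=1$ if possible. For this index, \eqref{eqn:Three} gives
\begin{equation}\label{eqn:Derivatives}
\partial_\varphi\theta_g=x^{N-1},\qquad\partial_\psi\theta_g\in\{0,x^{N-1}\}.
\end{equation}

If $m_i=1$, then $N=1$, so $\theta_g$ has degree one and $\theta_g^2=Sq^1\theta_g=0$. A factor of type $2$ has no relations in degree $2$. Hence $\theta_g$ involves no generator from such a factor. This gives $\partial_\varphi\theta_g=0$, contradicting \eqref{eqn:Derivatives}.

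We may now assume that $m_j\geq3$ whenever $\psi_j=1$ or $\varphi_j=1$. In particular $N\geq5$. Put $z=a+b$ in the ring
\[
R=H^*(\bbR H(3,N))=\bbF_2[a,z]/(a^4,\ z^N+a^2z^{N-2}).
\]
The monomials $a^pz^q$ with $p\leq3$ and $q<N$ form a basis of $R$. Let $\partial$ be the derivation of $R[t]/(t^4)$, where $|t|=1$, given by $\partial a=1$ and $\partial z=\partial t=0$. Define a ring homomorphism $h:H^*(X)\to R[t]/(t^4)$ by
\begin{align*}
h(a_j)&=h(b_j)=\psi_ja+\varphi_jt&&\text{for } j\neq i,\\
h(a_i)&=h(b_i)=b&&\text{if } x=a_i,\\
h(a_i)&=a,\quad h(b_i)=b&&\text{if } x=b_i.
\end{align*}
The relations are preserved. Indeed, $(\psi_ja+\varphi_jt)^4=0$ and $b^{N+1}=0$. Moreover, for odd $n_j$ the polynomial $\rho_j$ vanishes when $a_j=b_j$, and for even $n_j$ both generators map to zero.

Checking on generators shows that $h$ commutes with the Steenrod operations, that $h\partial_\psi=\partial h$, and that $h\partial_\varphi=(\partial/\partial t)h$. Also $h(x)=b$. Write
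\[
h(\theta_g)=\theta_0+t\theta_1+t^2\theta_2+t^3\theta_3,\qquad\theta_p\in R.
\]
By \eqref{eqn:Derivatives}, we have $\theta_1=b^{N-1}=z^{N-1}$ and $\partial\theta_2=0$. The coefficients of $t^2$ in the last two equations of \eqref{eqn:Three} give
\[
Sq^1\theta_2=\theta_1,\qquad Sq^2\theta_2+Sq^1\theta_1=b^2\theta_2.
\]

Since $\theta_2$ has degree $N-2$ and $\partial\theta_2=0$, it is a linear combination of $z^{N-2}$ and $a^2z^{N-4}$. The operation $Sq^1$ sends these to the independent classes $z^{N-1}$ and $a^2z^{N-3}$. So the first equation forces $\theta_2=z^{N-2}$. Since $N-2\equiv3\pmod4$, the second equation becomes
\[
z^N=(a^2+z^2)z^{N-2}.
\]
Thus $a^2z^{N-2}=0$ in $R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Milnor}]
(a) We prove
\[
r\leq\dim A+\dim A_2
\]
by induction on $r$. This suffices, because an index of type $1$ contributes at most $1$ to the right-hand side, and an index of type $2$ contributes at most $2$. The case $r=0$ is clear.

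If $A$ is not irreducible, choose $K$ and $c$ as in the definition. The induction hypothesis for $K$ gives
\[
r-c\leq\dim A|_K+\dim A_2|_K\leq\dim A-c+\dim A_2.
\]

Now let $A$ be irreducible. By Proposition \ref{pro:Closed} and Lemma \ref{lem:Forms}(c), $A_1$ restricts to zero on a subgroup $K$ of codimension $c\leq\dim A_1$. If $A_1\neq0$, then $c\geq1$ and $\dim A|_K\leq\dim A-c$, which contradicts irreducibility. Hence $A=A_2$. The forms in $A$ have no nontrivial common zero by Lemma \ref{lem:Free}. Lemma \ref{lem:Forms}(a) now gives $r\leq2\dim A=\dim A+\dim A_2$.

(b) Here $d_2=0$. The calculation at the start of this section, applied to $d_3$, shows that $d_3a_i=d_3b_i$ and that this class is zero unless $m_i$ and $n_i$ are odd. So the space $D=d_3(H^2(X))\subset H^3(G)$ has dimension $s\leq\sum\varepsilon(m_i)\varepsilon(n_i)$.

Since $H^*(X)$ is finite and concentrated in even degrees, $H^*(X;\widehat\bbZ_2)$ is a lattice whose mod-$2$ reduction is $H^*(X)$. Choose eigenvectors $u_1,\dots,u_s\in H^2(X;\widehat\bbZ_2)$ for $G$ whose reductions are sent by $d_3$ to a basis of $D$.

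If $r>s$, then some subgroup $C$ of order $2$ fixes every $u_j$. We have $H^1(X;\widehat\bbZ_2)=0$ and $H^3(C;\widehat\bbZ_2)=0$. So each $u_j$ survives in the $2$-adic spectral sequence for $C$. By naturality, $D$ restricts to zero on $C$. Then all $a_i$ and $b_i$ are permanent cycles for $C$, contradicting Lemma \ref{lem:Free}. Hence $r\leq s$.

The actions attaining the bounds are products of the following examples from \cite[Section 3]{Singh}. If $m$ and $n$ are odd, choose an orthogonal complex structure $J$ on $\bbR^{n+1}$ that preserves $\bbR^{m+1}$. Then $(x,y)\mapsto(Jx,Jy)$ is a free involution of $\bbR H(m,n)$, and $(x,y)\mapsto(J\bar x,J\bar y)$ is a free involution of $\bbC H(m,n)$. If $m\equiv n\equiv3\pmod4$, a quaternionic structure gives a free action of $Q_8/\{\pm1\}$ on $\bbR H(m,n)$ in the same way. These actions are cohomologically trivial, since $a$ and $b$ are pulled back equivariantly from the two projective spaces.
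\end{proof}

\begin{remark}
The formula proposed in \cite[Section 3.2.3]{Singh} for an involution of $\bbC H(m,n)$, with $m$ odd and $n$ even, is linear in one homogeneous coordinate and antilinear in the others. It does not define a map of $\bbC P^n$, so it does not conflict with part (b).
\end{remark}

Two questions remain open. For $k=l=1$ the bound in Theorem \ref{thm:Main}(c) is attained by part (a), but for large $k$ and $l$ our upper and lower bounds differ by a factor of about two. Also, for $n\equiv3\pmod4$, we have not determined all odd $m$ for which $(\bbZ/2)^2$ acts freely on $P(m,n)$.

\end{document}
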